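\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[linesnumbered,ruled,noend]{algorithm2e}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\op}[1]{\langle #1\rangle}
\newcommand{\cN}{\mathcal N}

\title{Output-Polynomial Vertex Enumeration for\\ Submodular Flows and Polymatroid Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a directed graph with bounds on its arcs and let $g$ be a submodular function on its nodes.
A submodular flow respects the bounds and sends a net amount of at most $g(T)$ out of each node set $T$.
Linear optimization over submodular flows, which includes polymatroid intersection, is solvable in polynomial time.
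We consider the problem of listing {\em all} the vertices of the underlying polytope.
Output-polynomial algorithms were known for ordinary flows (Provan, 1994), for a single base polyhedron (Zhan, 1997), and for $0/1$-polytopes (Bussieck and L\"ubbecke, 1998).

We give an incremental polynomial time algorithm for every submodular flow polytope and every intersection of two polymatroids, as well as an output-polynomial algorithm that uses polynomial space.
We also show that, unless $\mathrm P=\mathrm{NP}$, the neighbors of one given vertex cannot be listed in output-polynomial time, even for matroid intersection.
In particular, our results do not extend to the vertices and extreme rays of unbounded polyhedra.
\end{abstract}

\section{Introduction}

Let $G=(U,A)$ be a directed graph with bounds $\underline c,\overline c\in\mathbb Q^A$ and let $g\colon 2^U\to\mathbb Q$ be a submodular function with $g(\emptyset)=g(U)=0$.
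A {\em submodular flow} is a vector $\varphi\in\R^A$ with $\underline c\le\varphi\le\overline c$ such that, for every $T\subseteq U$, the flow leaving $T$ minus the flow entering $T$ is at most $g(T)$.
These vectors form the {\em submodular flow polytope}.
For a submodular function $b\colon 2^V\to\mathbb Q$ with $b(\emptyset)=0$, the {\em base polytope}, or generalized permutohedron, of $b$ is
\[
 B(b)=\{x\in\R^V : x(V)=b(V),\ x(T)\le b(T)\text{ for all }T\subseteq V\},
\]
where $x(T)=\sum_{v\in T}x(v)$.
If $b$ is monotone, its {\em polymatroid} consists of the vectors $x\ge0$ with $x(T)\le b(T)$ for all $T$.

Polymatroid intersection is due to Edmonds~\cite{Edmonds} and submodular flows are due to Edmonds and Giles~\cite{EG}.
They cover minimum cost flows, weighted matroid intersection, dijoins, and many orientation problems, and an optimal vertex can be found in polynomial time~\cite{FT,Fujishige,GLS}.

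This paper is concerned with {\em enumerating} the vertices.
An enumeration algorithm is {\em output-polynomial} if its running time is polynomial in the input size and the number of solutions.
It runs in {\em incremental polynomial time} if, for every $k$, it outputs more than $k$ solutions or stops within time polynomial in the input size and $k$.
For general polytopes, no output-polynomial vertex enumeration algorithm is known~\cite[Problem~1]{KP}.
For the vertices of unbounded polyhedra, none exists unless $\mathrm P=\mathrm{NP}$~\cite{KBBEG}.
Research has therefore turned to particular classes.

Avis and Fukuda~\cite{AF92} handled simple polytopes.
Bussieck and L\"ubbecke~\cite{BL} handled $0/1$-polytopes, and their algorithm has recently been accelerated~\cite{MM,FHMMM}.
Emiris, Fisikopoulos, and G\"artner~\cite{EFG} handled polytopes that come with a list of their possible edge directions.
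A vertex of a single polymatroid has only polynomially many neighbors~\cite{Topkis}.
Zhan~\cite{Zhan} enumerated the vertices of a single base polyhedron, and Matsui, Naitoh, and Zhan~\cite{MNZ} extended this to a bisubmodular polyhedron.

The result closest to ours is that of Provan~\cite{Provan}, who enumerated the vertices of network flow polyhedra, bounded or not, in time quadratic in their number.
The edges at a vertex of such a polyhedron correspond to the cycles of a directed graph~\cite{GS}, so they can be listed efficiently and the graph of the polyhedron can be traversed.
None of these results applies to submodular flows or to two polymatroids.
These polytopes can be highly degenerate, their vertices have arbitrary coordinates, and they can have exponentially many facets and edge directions.
We are not aware of any earlier output-polynomial algorithm for them.

Let $Q$ be a submodular flow polytope, an intersection of two base polytopes, or an intersection of two polymatroids, and let $N$ be its number of vertices.
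Submodular functions are given by value oracles, together with a bound on the encoding length of their values.
We write $\poly$ for a polynomial in this bound and the size of the rest of the input.

\begin{theorem}\label{thm:inc}
The vertices of $Q$ can be enumerated in incremental polynomial time.
More precisely, for every $k\ge1$, the algorithm outputs more than $k$ vertices or stops within time $k^{25}\cdot\poly$.
\end{theorem}

This algorithm stores the vertices it has found.
If only the total time matters, the storage is unnecessary.

\begin{theorem}\label{thm:space}
The vertices of $Q$ can be enumerated in $N^{24}\cdot\poly$ time and polynomial space.
\end{theorem}

One might hope to prove these theorems by listing the edges at each vertex in time polynomial in their number, as for networks.
This is unlikely to be possible.

\begin{theorem}\label{thm:hard}
Unless $\mathrm P=\mathrm{NP}$, no output-polynomial algorithm lists the neighbors of a given vertex in the common base polytope of a partition matroid and a transversal matroid.
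The same holds for the extreme rays of an intersection of two unbounded base polyhedra.
\end{theorem}

Both algorithms are deterministic.
Their exponents are large, and the algorithms cited above remain much faster on their own classes.
On the other hand, the class in Theorem~\ref{thm:inc} is hard to enlarge in two natural directions.
By Theorem~\ref{thm:hard}, boundedness cannot be dropped.
Moreover, the problem for {\em three} base polytopes already contains the general vertex enumeration problem.
Indeed, every rational polytope can be transformed in polynomial time into an isomorphic three-way transportation polytope with prescribed line sums~\cite{DO}, and each of the three families of line sums defines a product of simplices, which is a base polytope.

The idea of our algorithms is to pay for the search at one vertex with vertices elsewhere in the polytope.
An edge at a vertex $x$ is a cycle of exchanges, and we grow such cycles step by step.
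We do not try to decide whether the current path can be completed to an edge.
We only test three necessary conditions, so the search may meet many dead ends.
The main work is to show that every path passing the tests is almost determined by fourteen vertices of $Q$.
We cover the path by cycles so that every second cycle belongs to a common face of $Q$ that is a box.
The corners opposite to $x$ in the two boxes identify the cycles.
A second application of the same covering argument gives twelve vertices that locate where the path enters and leaves each cycle.
This bounds the number of paths by a polynomial in $N$.
Since all these vertices can be computed, a long search also produces many outputs.

\section{Preliminaries}\label{sec:pre}

We reserve the word {\em vertex} for polytopes and speak of {\em nodes} of graphs.
Graphs may have loops and parallel edges, which count as cycles.
A {\em trail} is a walk that repeats no edge.
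The {\em pieces} of a graph are the connected components that remain after all bridges are deleted.
Every closed trail lies in one piece.
We write $\chi_v$ and $\chi_T$ for characteristic vectors.
All faces are nonempty.

We treat all our polytopes in one form.
Let $V$ be a set of $n$ {\em ports}, partitioned into pairs $\{v,\bar v\}$ called {\em links}.
Let $L=\{x\in\R^V: x(\bar v)=-x(v)\text{ for all }v\}$.

\begin{proposition}\label{prop:reduction}
Every nonempty polytope in Theorem~\ref{thm:inc} is affinely isomorphic to $B(b)\cap L$ for some submodular function $b$ on a set of ports.
The function $b$ and the isomorphism can be evaluated in polynomial time.
\end{proposition}

\begin{proof}
For base polytopes $B(b_1)$ and $B(b_2)$ on $E$, take $B(b_1)\times(-B(b_2))$ and link the two copies of each element.
This is a base polytope, since $-B(b_2)$ is defined by $T\mapsto b_2(E\setminus T)-b_2(E)$.
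A polymatroid on $E$ becomes a base polytope if we add an element with coordinate $-x(E)$ and give the value $0$ to every set containing it.

For submodular flows, make each arc $a$ a link.
Its port at the tail has bounds $\underline c(a),\overline c(a)$, and its port at the head has bounds $-\overline c(a),-\underline c(a)$.
Denote the port bounds by $\underline c,\overline c$ again, and let $V_T$ be the set of ports at the nodes of $T\subseteq U$.
Let $B$ consist of the vectors $x$ within the bounds with $x(V)=0$ and $x(V_T)\le g(T)$ for all $T$.
The submodular flows correspond to $B\cap L$.
Define
\[
 b(X)=\min_{T\subseteq U}\bigl(g(T)+\overline c(X\setminus V_T)-\underline c(V_T\setminus X)\bigr).
\]
As $\underline c\le\overline c$, the expression is submodular in the pair $(X,T)$.
Hence $b$ is submodular and can be evaluated by submodular minimization.
Every $x\in B$ satisfies $x(X)\le b(X)$, which gives $b(\emptyset)=b(V)=0$.
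Conversely, $b(V_T)\le g(T)$, $b(\{v\})\le\overline c(v)$, and $b(V\setminus\{v\})\le-\underline c(v)$.
Thus $B=B(b)$.
\end{proof}

Emptiness can be tested in polynomial time~\cite{GLS}, so from now on we let $B=B(b)$ and $Q=B\cap L\ne\emptyset$.

Let $F$ be a face of $B$.
A set $T$ is {\em tight} for $F$ if $x(T)=b(T)$ for all $x\in F$.
We write $u\preceq_F v$ if every tight set containing $v$ contains $u$.
The equivalence classes of this preorder are the {\em blocks} of $F$.
Let $C_F$ be the cone of feasible directions of $B$ at a relative interior point of $F$, and let $\lin F=C_F\cap(-C_F)$ be the linear space parallel to $F$.
We use the following standard facts.

\begin{proposition}[see {\cite[Section~3]{Fujishige}}]\label{prop:base}
The tight sets for $F$ are exactly the sets that are downward closed under $\preceq_F$.
The cone $C_F$ is generated by the vectors $\chi_v-\chi_u$ with $u\preceq_F v$.
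The space $\lin F$ consists of the vectors $z$ with $z(X)=0$ for every block $X$, and $F$ is the direct product of its projections to the blocks.
\end{proposition}

For $x\in B$, let $F_x$ be the smallest face of $B$ containing $x$, and write $\preceq_x$ for its preorder.
For $z\in C_F$, let $F\op z=F_{x+\varepsilon z}$, where $x$ is in the relative interior of $F$ and $\varepsilon>0$ is small.

\begin{lemma}\label{lem:open}
Let $z$ be a combination, with positive coefficients, of the vectors $\chi_v-\chi_u$ for $(u,v)$ in a set $\Pi$ of pairs with $u\preceq_F v$.
\begin{enumerate}
\item[(1)] The preorder of $F\op z$ is the transitive closure of $\preceq_F$ and the reversed pairs of $\Pi$.
In particular, $F\subseteq F\op z$, and $F\op z\op{z'}=F\op{z+z'}$ for $z'\in C_F$.
\item[(2)] If $z\in\lin F'$ for a face $F'\supseteq F$, then the restriction of $z$ to any union of blocks of $F'$, extended by zeros, belongs to $C_F$.
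\end{enumerate}
\end{lemma}

\begin{proof}
If $T$ is tight for $F$, every term of $z$ is nonpositive on $T$.
So $z(T)=0$ if and only if $T$ separates no pair of $\Pi$.
The tight sets for $F$ with $z(T)=0$ are the tight sets for $F\op z$, which proves (1).
In (2), every tight set for $F'$ is of this kind, so each pair of $\Pi$ lies in one block of $F'$.
\end{proof}

Let $\Gamma(F)$ be the undirected graph whose nodes are the blocks of $F$ and whose edges are the links.
We identify a port $f$ with its link {\em oriented} from the block of $f$ to the block of $\bar f$.
A vector $z\in L$ sends $z(f)$ units along $f$, so the circulations of $\Gamma(F)$ are the vectors of $L\cap\lin F$.
If $F\subseteq F'$, then $\Gamma(F')$ arises from $\Gamma(F)$ by merging nodes.
Hence trails and circulations of $\Gamma(F)$ remain trails and circulations of $\Gamma(F')$.

For a set $D$ of links, let $K(F,D)$ be the cone of vectors in $C_F\cap L$ that vanish on $D$.
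For $x\in Q$, the cone of feasible directions of $Q$ at $x$ is $K_x=K(F_x,\emptyset)$.

\begin{lemma}\label{lem:graph}
Let $F$ be a face of $B$ and let $D$ be a set of links.
\begin{enumerate}
\item[(1)] For $z\in K(F,D)$, the smallest face of $K(F,D)$ containing $z$ spans the space of circulations of $\Gamma(F\op z)-D$.
In particular, $K(F,D)$ is pointed if and only if $\Gamma(F)-D$ is a forest.
\item[(2)] If $Q\cap F\neq\emptyset$, then $Q\cap F$ is the direct product of its projections to the pieces of $\Gamma(F)$, each piece being regarded as a set of ports.
\end{enumerate}
\end{lemma}

\begin{proof}
The span in (1) is obtained by turning the inequalities of $C_F$ that are tight at $z$ into equations and dropping the others.
These equations, with $z(V)=0$, define $\lin F\op z$.
For (2), the difference of two points of $Q\cap F$ is a circulation, so the coordinates on bridges are constant.
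Every other link has both ports in one piece, and $F$ is a product over its blocks.
\end{proof}

Our algorithms represent a face by its preorder and one of its points.
We can separate over $B$ by submodular minimization and over $C_F$ by Proposition~\ref{prop:base}.
By~\cite[Chapter~6]{GLS}, we can therefore optimize in polynomial time over these polyhedra with additional explicit linear constraints.
In the bounded case we can also find an optimal vertex and write a given point as a convex combination of vertices.
In particular, we can compute $\preceq_x$, since $u\preceq_x v$ means that $\chi_v-\chi_u$ is a feasible direction at $x$.

\section{Incremental polynomial time enumeration of vertices}\label{sec:inc}

In this section, we prove Theorem~\ref{thm:inc}.
For a sequence $W=(f_1,\dots,f_r)$ of oriented links, let
\[
 \delta(W)=\sum_{i=1}^{r}(\chi_{f_i}-\chi_{\bar f_i}),\qquad
 a(W)=\sum_{i=1}^{r-1}(\chi_{f_{i+1}}-\chi_{\bar f_i})=\delta(W)-\chi_{f_1}+\chi_{\bar f_r}.
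\]
We call $W$ an {\em $F$-walk} if $\bar f_i\preceq_F f_{i+1}$ for all $i<r$, and a {\em closed} $F$-walk if in addition $\bar f_r\preceq_F f_1$.
An $F_x$-walk is called an {\em $x$-walk}.
An $F$-walk $W$ satisfies $a(W)\in C_F$ and is a walk of $\Gamma(F\op{a(W)})$.
A closed $F$-walk $W$ satisfies $\delta(W)\in C_F\cap L$ and is a closed walk of $\Gamma(F\op{\delta(W)})$.
For a link $f$ of an oriented cycle, $f^+$ and $f^-$ denote its successor and predecessor on that cycle.

We first describe the extreme rays of our cones.
Adjacency has been described in similar terms for flows~\cite{GS} and for common bases~\cite{FT,Iwata}.

\begin{lemma}\label{lem:cycle}
Suppose that $\Gamma(F)-D$ is a forest.
\begin{enumerate}
\item[(1)] Every extreme ray of $K(F,D)$ is spanned by $\delta(Z)$ for a closed $F$-walk $Z$ that is the only cycle of $H=\Gamma(F\op{\delta(Z)})-D$.
\item[(2)] Let $P$ be a trail of $\Gamma(F)-D$ that shares a link with $Z$.
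Then the shared links are consecutive on $P$ and on $Z$, and $P$ traverses all or none of them in the direction of $Z$.
Whenever $P$ passes through a node of $Z$ in $H$, it arrives or leaves by a link of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z$ span an extreme ray.
By Lemma~\ref{lem:graph}(1), the circulations of $\Gamma(F\op z)-D$ are the multiples of $z$.
So this graph has exactly one cycle $Z$, and we may assume $z=\delta(Z)$.
For $f$ on $Z$, the restriction of $z$ to the block containing $\bar f$ is $\chi_{f^+}-\chi_{\bar f}$.
It belongs to $C_F$ by Lemma~\ref{lem:open}(2), and hence $\bar f\preceq_F f^+$.

All links of $H$ outside $Z$ are bridges.
A trail that leaves a node of $Z$ by such a link never returns to $Z$.
Thus $P$ visits the nodes of $Z$ during one uninterrupted period, in which it uses only links of $Z$.
This period contains at least one link, and (2) follows.
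\end{proof}

We call these cycles $Z$ the {\em extreme cycles} of $K(F,D)$.
Let $p(v)=|\{u:u\preceq_F v\}|$.
By Proposition~\ref{prop:base}, $p\cdot z>0$ for all $z\in C_F\setminus\lin F$.
In the situation of Lemma~\ref{lem:cycle}, $p$ is therefore positive on $K(F,D)\setminus\{0\}$.
Using the polytope $\{z\in K(F,D):p\cdot z=1\}$, we can decompose any vector of $K(F,D)$ into extreme cycles in polynomial time.

We now define the paths that the algorithm explores.
Let $x\in Q$.
An $x$-walk $P$ is {\em free for $(x,D)$} if its links are distinct, none of them is in $D$, and $\Gamma(F_x\op{a(P)})-D$ is a forest.
In this case $P$ is a path of that forest.
If $x$ is a vertex, we say that $P$ is a {\em candidate path at $x$} if
\begin{enumerate}
\item[(C1)] $P$ is free for $(x,\emptyset)$,
\item[(C2)] for every link $f$ of $P$, some $z\in K_x$ has $z(f)>0$, and
\item[(C3)] $P$ is a prefix of a closed $x$-walk, which may repeat links.
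\end{enumerate}

\begin{lemma}\label{lem:candidate}
Let $x$ be a vertex of $Q$.
Candidate paths at $x$ can be recognized in polynomial time, and their nonempty prefixes are candidate paths.
Every edge of $Q$ at $x$ has direction $\delta(P)$ for some candidate path $P$.
\end{lemma}

\begin{proof}
Conditions (C1) and (C3) are tested by graph search and (C2) by linear programming.
Passing to a prefix replaces $F_x\op{a(P)}$ by a subface, so all three conditions are preserved.

Let $Z$ be an extreme cycle of $K_x$.
Since $\Gamma(F_x)$ is a forest, we can list the links of $Z$ as $P=(f_1,\dots,f_r)$ with $f_1\not\preceq_x\bar f_r$.
Clearly (C2) and (C3) hold.
Let $F=F_x\op{a(P)}$.
As $F\subseteq F_x\op{\delta(Z)}$, every circulation of $\Gamma(F)$ is a multiple of $\delta(Z)$.
Suppose that $\delta(Z)\in\lin F$.
Since $a(P)\in\lin F$, we get $f_1\preceq_F\bar f_r$.
By Lemma~\ref{lem:open}(1), there is a chain from $f_1$ to $\bar f_r$ whose steps belong to $\preceq_x$ or have the form $(f_{i+1},\bar f_i)$.
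The chain stays in the block of $F_x\op{\delta(Z)}$ that contains its two ends, and this block contains no other port of $Z$.
So all steps belong to $\preceq_x$, a contradiction.
Hence $\Gamma(F)$ is a forest.
\end{proof}

By this lemma, backtracking lists the candidate paths at $x$ in polynomial time per path and finds all neighbors of $x$.
Algorithm~\ref{algo:inc} uses this to traverse the graph of $Q$.
It also outputs certain vertices attached to each candidate path, which we call its {\em witnesses}.
The rest of this section defines the witnesses and shows that many paths must have many witnesses.

\begin{algorithm}[t]
\DontPrintSemicolon
\caption{Enumerating the vertices of $Q$. To {\em report} $y$ means: if $y\notin\cN$, then output $y$ and add it to $\cN$.}
\label{algo:inc}
$\cN\gets\emptyset$, and report an arbitrary vertex of $Q$\;
\While{$\cN$ contains a vertex $x$ that has not been processed}{
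  \ForEach{candidate path $P$ at $x$, generated by backtracking}{
    \lIf{$\delta(P)$ spans an extreme ray of $K_x$}{report the other end of this edge}
    \lForEach{witness $y$ of $P$, generated one at a time}{report $y$}
  }
}
\end{algorithm}

For the next two lemmas, let $x$ be any point of $Q$, let $P=(f_1,\dots,f_r)$ be free for $(x,D)$, and put
\[
 F=F_x\op{a(P)},\qquad K=K(F,D).
\]
An extreme cycle of $K$ is {\em forward} if it contains a link of $P$ with the same orientation.
By Lemma~\ref{lem:cycle}(2), a forward cycle shares a subpath with $P$, which we call its {\em stretch}, and its vector is nonnegative on all links of $P$.
The vectors of $K$ need not be feasible directions at $x$, but those of forward cycles are.

\begin{lemma}\label{lem:feasible}
Every forward extreme cycle $Z$ of $K$ is a closed $x$-walk.
\end{lemma}

\begin{proof}
Let $h$ be a link of $Z$.
Since $\bar h\preceq_F h^+$, there is a chain of distinct ports from $\bar h$ to $h^+$ whose steps belong to $\preceq_x$ or have the form $(f_{i+1},\bar f_i)$.
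The chain stays in the block $X$ of $F\op{\delta(Z)}$ that contains its two ends.
Suppose that it has a step $(f_{i+1},\bar f_i)$.
Then $P$ passes through $X$ between $f_i$ and $f_{i+1}$.
By Lemma~\ref{lem:cycle}(2), and since $Z$ is forward, $f_i=h$ or $f_{i+1}=h^+$.
So this step enters the first port of the chain or leaves its last port, which is impossible.
Hence $\bar h\preceq_x h^+$.
\end{proof}

The following covering lemma is the core of the proof, and we apply it twice.

\begin{lemma}\label{lem:cover}
Suppose that some links of $P$, at least one, are marked, and that for each marked link $f$ some $z\in K$ has $z(f)>0$.
Then we can find in polynomial time forward extreme cycles $Z_1,\dots,Z_q$ of $K$ and distinct marked links $m_1,\dots,m_q$, in this order on $P$, with the following properties.
\begin{enumerate}
\item[(1)] Every marked link lies on some $Z_k$, and $m_k$ lies on $Z_k$ only.
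\item[(2)] Let $S\subseteq\{1,\dots,q\}$ contain no two consecutive indices and let $z_S=\sum_{k\in S}\delta(Z_k)$.
Then the cycles $Z_k$ with $k\in S$ lie in distinct pieces of $\Gamma(F\op{z_S})-D$, and their vectors span its circulations.
\end{enumerate}
\end{lemma}

\begin{proof}
By assumption, each marked link lies on a forward extreme cycle.
The sum of these cycles is feasible for the linear program
\[
 \min\{\,p\cdot z : z\in K,\ z(f)\ge1\text{ for every marked link }f\,\}.
\]
Let $z^*$ be an optimal solution and let $\Phi$ be the smallest face of $K$ containing $z^*$.
Every extreme cycle $Z$ in $\Phi$ is forward.
Otherwise $\delta(Z)$ would be nonpositive on $P$, and $z^*-\varepsilon\delta(Z)$ would be feasible and cheaper for small $\varepsilon>0$.
Consequently,
\begin{equation}\label{eq:nonneg}
 z(f)\ge0\quad\text{for all }z\in\Phi\text{ and all links }f\text{ of }P.
\end{equation}
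Decompose $z^*$ into extreme cycles, which all lie in $\Phi$, and keep a minimal subfamily that covers the marked links.
Each remaining cycle has a marked link that lies on no other.
Numbering the cycles in the order of these links gives (1).
Note that the stretch of $Z_k$ lies strictly between $m_{k-1}$ and $m_{k+1}$, where these exist.

Let $H=\Gamma(F\op{z_S})-D$ and let $\Phi_S$ be the smallest face of $K$ containing $z_S$.
By Lemma~\ref{lem:graph}(1), $\Phi_S$ spans the circulations of $H$.
Let $k<l$ belong to $S$.
Since $k+1\notin S$, we have $z_S(m_{k+1})=0$.
By~\eqref{eq:nonneg}, all of $\Phi_S$ vanishes on $m_{k+1}$, so $m_{k+1}$ is a bridge of $H$.
The trail $P$ crosses this bridge after the stretch of $Z_k$ and before the stretch of $Z_l$.
Thus the closed trails $Z_k$ and $Z_l$ lie in distinct pieces.

Finally, let $z\in\Phi_S$ and write $z_S=\varepsilon z+z'$ with $\varepsilon>0$ and $z'\in\Phi_S$.
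Both $z$ and $z'$ vanish on $D$ and on the bridges of $H$.
By Lemma~\ref{lem:open}(2), their restrictions to a piece of $H$ belong to $K$.
The restriction of $z_S$ is either $0$ or some $\delta(Z_k)$.
As $K$ is pointed and $\delta(Z_k)$ is extreme, the restriction of $z$ is $0$ or a multiple of $\delta(Z_k)$, respectively.
This proves (2).
\end{proof}

Now let $x$ be a vertex and let $P$ be a candidate path at $x$.
We keep the notation $F=F_x\op{a(P)}$.
By (C2) and $K_x\subseteq K(F,\emptyset)$, we can apply Lemma~\ref{lem:cover} with $D=\emptyset$ and with all links marked.
Let $Z_1,\dots,Z_q$ be the resulting cycles, whose stretches cover $P$.
By Lemma~\ref{lem:feasible}, $\delta(Z_k)$ belongs to $K_x$.
It is extreme in the larger cone $K(F,\emptyset)$, so it is extreme in $K_x$.
Being a closed $x$-walk, $Z_k$ is the corresponding extreme cycle of $K_x$.
Let $x+\lambda_k\delta(Z_k)$ be the other end of this edge of $Q$.
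The odd indices and the even indices in $\{1,\dots,q\}$ form the two {\em classes} of $P$.

\begin{lemma}\label{lem:box}
Let $S$ be a class.
The $2^{|S|}$ points $y(S')=x+\sum_{k\in S'}\lambda_k\delta(Z_k)$ with $S'\subseteq S$ are distinct vertices of $Q$.
Moreover, $x$ and $y(S)$ determine the set of oriented cycles $\{Z_k:k\in S\}$.
\end{lemma}

\begin{proof}
The face $Q\cap F\op{z_S}$ of $Q$ contains $x$ and the edge at $x$ in direction $\delta(Z_k)$ for every $k\in S$.
By Lemma~\ref{lem:graph}(2), it is a product over pieces, and by Lemma~\ref{lem:cover}(2), these edges vary in different factors.
Their product is therefore a face of $Q$.
This face is a box with corners $y(S')$.
Since $x$ and $y(S)$ are opposite corners, it is the smallest face of $Q$ containing both, and its edges at $x$ give the cycles.
\end{proof}

The cycles do not yet determine $P$, because $P$ may pass from $Z_k$ to $Z_{k+1}$ in many ways.
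We have to locate the ends of the stretches.
Call an index $k$ {\em proper} if $Z_k$ has a link outside $P$.
For such $k$, let $d_k$ and $e_k$ be the first and the last link of the stretch.
We say that $e_k$ is {\em detectable} if $z(e_k)>z(e_k^+)$ for some $z\in K_x$, and that $d_k$ is detectable if $z(d_k)>z(d_k^-)$ for some $z\in K_x$.
Here successors and predecessors are taken on $Z_k$.

\begin{lemma}\label{lem:exception}
Let $s$ and $t$ be the first and the last link of $P$, and let $k$ be proper.
There are links $\alpha$ and $\beta$ of $Z_k$, depending only on $x$, $s$, $t$, and $Z_k$, such that $d_k$ is detectable unless $d_k=\alpha$, and $e_k$ is detectable unless $e_k=\beta$.
\end{lemma}

\begin{proof}
By (C3), there is a possibly empty sequence $R$ such that $(t,R,s)$ is an $x$-walk.
Fix one that depends only on $x$, $s$, and $t$.
Suppose that $R$ uses a link of $Z_k$, in either orientation.
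Let $f$ be the element of $(t,R,s)$ just before the first such use in $R$, and let $f'$ be the element just after the last one.
Then $\bar f\preceq_x h$ or $\bar f\preceq_x\bar h\preceq_x h^+$ for some link $h$ of $Z_k$.
In both cases $\bar f\preceq_x h_1$ for a link $h_1$ oriented as on $Z_k$.
Likewise, $\bar h_2\preceq_x f'$ for a link $h_2$ oriented as on $Z_k$.
Replace everything between $f$ and $f'$ by the part of $Z_k$ from $h_1$ to $h_2$, and put $\alpha=h_2^+$ and $\beta=h_1^-$.
If $R$ uses no link of $Z_k$, leave it unchanged and fix $\alpha$ and $\beta$ arbitrarily.

Now $P$ followed by $R$ is a closed $x$-walk, so $z=\delta(P)+\delta(R)\in K_x$.
On the links of $Z_k$, the vector $\delta(R)$ is either zero or the indicator of the part from $h_1$ to $h_2$.
Hence $\delta(R)(h)\ge\delta(R)(h^+)$ for all $h\ne\beta$.
Since $\delta(P)(e_k)=1$ and $\delta(P)(e_k^+)=0$, we obtain $z(e_k)>z(e_k^+)$ unless $e_k=\beta$.
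In the same way, $z(d_k)>z(d_k^-)$ unless $d_k=\alpha$.
\end{proof}

A vertex $y$ {\em points to} $e_k$ if $e_k$ is the only link $h$ of $Z_k$ with $(y-x)(h)>(y-x)(h^+)$.
It points to $d_k$ if $d_k$ is the only link $h$ of $Z_k$ with $(y-x)(h)>(y-x)(h^-)$.

\begin{lemma}\label{lem:point}
Let $S$ be a class.
We can find in polynomial time three vertices of $Q$ such that, for every proper $k\in S$ with $e_k$ detectable, one of them points to $e_k$.
The same holds for the links $d_k$.
\end{lemma}

\begin{proof}
Let $S'$ be the set of proper $k\in S$ with $e_k$ detectable.
If $S'$ is empty, take $x$ three times.
Otherwise let $x'=(x+y(S'))/2$ and $D=\{e_k^+:k\in S'\}$.
Then $F_{x'}=F_x\op{z_{S'}}$, so $P$ is an $x'$-walk and
\[
 F':=F_{x'}\op{a(P)}=F\op{z_{S'}}.
\]
By Lemma~\ref{lem:cover}(2), the circulations of $\Gamma(F')$ are spanned by the cycles $Z_k$ with $k\in S'$, and no two of these share a link.
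Each contains exactly one link of $D$, so $\Gamma(F')-D$ is a forest.
As $P$ avoids $D$, it is free for $(x',D)$.

Mark the links $e_k$ with $k\in S'$.
If $z\in K_x$ satisfies $z(e_k)>z(e_k^+)$, then
\[
 z-\sum_{l\in S'}z(e_l^+)\,\delta(Z_l)
\]
belongs to $K(F',D)$, because $\delta(Z_l)\in\lin F'$, and it is positive on $e_k$.
So Lemma~\ref{lem:cover} applies to $x'$, $D$, and $P$.
Let $Y_1,Y_2,\dots$ and $m'_1,m'_2,\dots$ be the cycles and marked links that it returns.
Split their indices into three sets according to the residue modulo $3$.
For each such set $J$, we construct one vertex that points to every marked link lying on some $Y_j$ with $j\in J$.

Let $F''=F'\op{\sum_{j\in J}\delta(Y_j)}$.
Any circulation of $\Gamma(F'')$ can be made to vanish on $D$ by subtracting multiples of the vectors $\delta(Z_k)$ with $k\in S'$.
By Lemma~\ref{lem:cover}(2), the vectors $\delta(Z_k)$ for $k\in S'$ and $\delta(Y_j)$ for $j\in J$ therefore form a basis of the circulations of $\Gamma(F'')$.

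We claim that the cycles $Y_j$ with $j\in J$ lie in distinct pieces of $\Gamma(F'')$, although the links of $D$ are now present.
Let $j<j'$ belong to $J$, so that $j'\ge j+3$.
Write $m'_{j+1}=e_k$, and let $f$ be the link that follows $e_k$ on $P$.
Any two stretches of cycles in the class $S$ are separated by a link of $P$, so $f$ lies on no $Z_l$ with $l\in S'$.
Moreover, $f$ comes after $m'_{j+1}$ and not after $m'_{j+2}$, so it lies on no $Y_i$ with $i\in J$.
Thus all circulations of $\Gamma(F'')$ vanish on $f$, and $f$ is a bridge.
It separates $Y_j$ from $Y_{j'}$, as claimed.

Since $x\in F''$, every $y\in Q\cap F''$ can be written uniquely as
\[
 y=x+\sum_{k\in S'}\nu_k(y)\,\delta(Z_k)+\sum_{j\in J}\mu_j(y)\,\delta(Y_j).
\]
Each of these cycles lies in one piece, so $\mu_j(y)$ depends only on the coordinates of $y$ in the piece of $Y_j$.
By Lemma~\ref{lem:feasible}, $x'+\varepsilon\delta(Y_j)$ belongs to $Q\cap F''$ for small $\varepsilon>0$, so $\mu_j$ takes a positive value.
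Let $y$ be a vertex of $Q\cap F''$ that maximizes $\sum_{j\in J}\mu_j$.
By the claim and Lemma~\ref{lem:graph}(2), it maximizes each $\mu_j$ separately.
Hence $\mu_j(y)>0$ for all $j\in J$.

Let $e_k$ be a marked link on $Y_j$, where $j\in J$.
Then $Z_k$ lies in the piece of $Y_j$, so it shares links with no other cycle of the basis.
For every link $h$ of $Z_k$, we thus have
\[
 (y-x)(h)=\nu_k(y)+\mu_j(y)\,\delta(Y_j)(h).
\]
Removing $e_k^+$ from $Z_k$ leaves a trail of $\Gamma(F')-D$ that ends with $e_k$.
By Lemma~\ref{lem:cycle}(2), $\delta(Y_j)$ is $1$ on a nonempty final part of this trail and $0$ on the rest of it.
It is also $0$ on $e_k^+\in D$.
Therefore $y$ points to $e_k$.

For the links $d_k$, mark the detectable $d_k$ and let $D$ consist of their predecessors $d_k^-$.
In the claim, take as $f$ the link that precedes $m'_{j+2}$ on $P$.
In the last step, the trail starts with $d_k$, and $\delta(Y_j)$ is the indicator of an initial part of it.
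Everything else is unchanged.
\end{proof}

We can now complete the description of Algorithm~\ref{algo:inc}.
The {\em witnesses} of $P$ are, for each of its two classes $S$, the $2^{|S|}$ vertices of Lemma~\ref{lem:box} and the six vertices of Lemma~\ref{lem:point}.
They can be generated in polynomial time each.

\begin{lemma}\label{lem:count}
Let $x$ be a vertex and let $\cN$ be a set of vertices of $Q$.
At most $n^2|\cN|^{23}$ candidate paths at $x$ have all their witnesses in $\cN$.
In particular, there are at most $n^2N^{23}$ candidate paths at $x$.
\end{lemma}

\begin{proof}
There are at most $n^2$ choices for the first link $s$ and the last link $t$ of such a path $P$.
Fix them and consider one class $S$.
There are at most $|\cN|^7$ choices for $y(S)$ and the six vertices of Lemma~\ref{lem:point}.
By Lemma~\ref{lem:box}, this choice determines the cycles $Z_k$ with $k\in S$.

If $k$ is not proper, the stretch of $Z_k$ consists of all its links.
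If $k$ is proper, then $e_k$ is either the link $\beta$ of Lemma~\ref{lem:exception} or the link to which one of three known vertices points.
So there are at most four possibilities for $e_k$, and likewise for $d_k$.
This leaves at most $17$ possibilities for the set of links in each stretch.
Since $2^{|S|}\le|\cN|$, we have $17^{|S|}\le|\cN|^{4.1}$.

The stretches of the two classes cover $P$.
Hence there are at most $(|\cN|^{11.1})^2\le|\cN|^{23}$ possibilities for $\delta(P)$.
Together with $s$ and $t$, this vector determines $a(P)$, and $P$ is the unique path from $s$ to $t$ in the forest $\Gamma(F_x\op{a(P)})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inc}]
Algorithm~\ref{algo:inc} outputs only vertices, each at most once.
By Lemma~\ref{lem:candidate}, it reports all neighbors of every vertex it outputs.
The graph of a polytope is connected, so it outputs all vertices.

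Consider any moment at which $|\cN|\le k$.
Every pair $(x,P)$ whose treatment is finished has $x$ and all witnesses of $P$ in $\cN$.
By Lemma~\ref{lem:count}, there are at most $n^2k^{24}$ such pairs.
The corners of a box are distinct, so each finished pair, and also the current one, has generated $O(k)$ vertices.
Backtracking tests at most $n$ extensions per pair and $n$ initial links per vertex.
With $\cN$ stored in a trie, each test and each report takes polynomial time.
The time spent so far is therefore at most $k^{25}\cdot\poly$.
\end{proof}

\section{Polynomial space enumeration of vertices}\label{sec:space}

The last statement of Lemma~\ref{lem:count} holds whether or not the witnesses are computed.
Backtracking stores only the current path, so we can scan the neighbors of a vertex, possibly with repetitions, in $N^{23}\cdot\poly$ time and polynomial space.
We combine this with the reverse search of Avis and Fukuda~\cite{AF96}.

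\begin{proof}[Proof of Theorem~\ref{thm:space}]
Let the root $x^*$ be the lexicographically largest vertex of $Q$.
For a vertex $x\ne x^*$, decompose $x^*-x\in K_x$ into extreme cycles by a fixed deterministic procedure.
At least one of them has a lexicographically positive vector.
Take the first such cycle, and let the {\em parent} of $x$ be the other end of its edge.
The parent is computable in polynomial time and is lexicographically larger than $x$.
So the parent relation is a spanning tree of the graph of $Q$.

Order the children of each vertex lexicographically.
One scan of the neighbors of $x$, with a parent computation for each of them, finds the first child of $x$ or the child that follows a given one.
A depth-first traversal of the tree thus needs at most $2N$ scans and stores only a constant number of vertices.
\end{proof}

\section{Enumeration of adjacent vertices and extreme rays}\label{sec:hard}

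The time our algorithms spend at a vertex is bounded in terms of $N$ and not in terms of its degree.
In this section, we show that a polynomial bound in terms of the degree would imply $\mathrm P=\mathrm{NP}$.
We use paths that avoid forbidden pairs~\cite{GMO}.
As in~\cite{KBBEG}, the instance has a short list of obvious solutions, and it has a further one exactly when a formula is satisfiable.

Let $\psi$ be a CNF formula without empty clauses.
We build an undirected graph $H$ by joining the following gadgets in series, from a node $\sigma$ to a node $\tau$.
The gadget of a variable consists of two parallel paths, one for each truth value.
Each path has one dummy edge and one edge for every occurrence of the literal that this value makes false.
The gadget of a clause consists of parallel edges, one for each occurrence of a literal in it.
The two edges of the same occurrence form a {\em pair}.
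The pairs are disjoint, and $\psi$ is satisfiable if and only if some $\sigma$-$\tau$ path of $H$ contains no pair.

Call the nodes of $H$ {\em hubs}, and call the edges of $H$, together with two new elements $s$ and $t$, {\em items}.
Let $W$ be the set of hubs and items.
We define an undirected graph $H'$ on $W$ by joining each edge of $H$ to its two ends, $s$ to $\sigma$, $t$ to $\tau$, and the two items of each pair to each other.
The directed graph $\vec H$ has both orientations of every edge of $H'$, a loop at every hub, and one more arc $(t,s)$.
Let $C\subseteq\R^W$ be the cone generated by the characteristic vectors of the node sets of directed cycles of $\vec H$.
Let $C_0\subseteq C$ be generated by the cycles of length at most two, that is, by the hubs and the edges of $H'$.

\begin{lemma}\label{lem:sat}
We have $C\ne C_0$ if and only if $\psi$ is satisfiable.
\end{lemma}

\begin{proof}
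Suppose that $\psi$ is satisfiable.
Then $H'$ has an $s$-$t$ path that alternates between items and hubs and contains no pair.
Give weight $-1$ to its items and weight $1$ to all other elements of $W$.
Every generator of $C_0$ has nonnegative weight, whereas the cycle formed by this path and $(t,s)$ has weight $-1$.
Hence $C\ne C_0$.

Suppose that $\psi$ is unsatisfiable, and consider a directed cycle of length at least three.
If it avoids $(t,s)$, its vector is half the sum of the vectors of its edges, so it lies in $C_0$.
Otherwise its nodes form an $s$-$t$ path of $H'$.
This path contains a pair, as it would otherwise alternate between items and hubs and yield a satisfying assignment.
Remove all pairs that it contains.
Each removed pair is an edge of $H'$.
Each remaining subpath alternates between items and hubs.
It has an end next to a removed item, and that end is a hub.
So it can be partitioned into edges of $H'$ and at most one hub.
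Thus the vector of the cycle lies in $C_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We define two matroids on $W\times\{0,1\}$.
A base of the partition matroid contains exactly one of $(w,0)$ and $(w,1)$ for each $w$.
In the transversal matroid, a set is independent if it can be matched into $W$, where $(w,0)$ may be matched to $w$ only and $(w,1)$ to any out-neighbor of $w$ in $\vec H$.
The common bases are the sets $((W\setminus T)\times\{0\})\cup(T\times\{1\})$ for which $T$ can be partitioned into directed cycles.
So the common base polytope is affinely isomorphic to the convex hull of these vectors $\chi_T$.
Its cone of feasible directions at the vertex $T=\emptyset$ is $C$, and the neighbors of this vertex correspond to the extreme rays of $C$.

By Lemma~\ref{lem:sat}, $\psi$ is unsatisfiable if and only if every neighbor is one of the at most $|W|^2$ generators of $C_0$.
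Run an output-polynomial algorithm for the time it is allowed on $|W|^2$ outputs.
Then $\psi$ is unsatisfiable exactly when the algorithm stops and has listed only such generators.
This decides satisfiability in polynomial time.

Finally, the common base polytope is the intersection of the two matroid base polytopes~\cite{Edmonds}.
Its cone of feasible directions at a vertex is therefore the intersection of their two cones.
Each of these is an unbounded base polyhedron, defined by the submodular function that is $0$ on the tight sets and $+\infty$ elsewhere.
This proves the second statement.
\end{proof}

The polytopes in this reduction are $0/1$-polytopes, so their complete vertex sets can even be listed with polynomial delay, that is, with polynomial time between consecutive outputs~\cite{BL,MM}.
We do not know whether polynomial delay is possible for all submodular flow polytopes.

\end{document}
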